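\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}[lem]{Remark}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{propos}[lem]{Proposition}
\newcommand{\proof}{{\it Proof}.\ \enskip}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\be}{\mathbf e}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Diag}{\operatorname{Diag}}
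\newcommand{\hec}{\mathcal H(G,K)}
\newcommand{\SKX}{\mathcal S(K\backslash X)}

\begin{document}

\title{Spherical functions on $U(m)/(U(n)\times U(m-n))$\\ for ramified quadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Consider a reductive group $G$ over a non-archimedean local field $k$, a special maximal compact subgroup $K$, and a symmetric space $X$ of $G$. By a {\it spherical function} on $X$ we mean a nonzero $K$-invariant simultaneous eigenfunction of the Hecke algebra $\hec$. One wants to know the values of these functions, the $\hec$-module $\SKX$ of compactly supported $K$-invariant functions, and its Plancherel measure.

For $U(2n)/(U(n)\times U(n))$ attached to an {\it unramified} quadratic extension $k'/k$, Y.~Hironaka \cite{H1} obtained the functional equations, an explicit formula on a family of $K$-orbits, and the image of the spherical Fourier transform, which she expected to be injective. Hironaka and Y.~Komori \cite{HK1, HK2} completed the theory for this space and for $U(2n+1)/(U(n)\times U(n+1))$ in odd residual characteristic. Hironaka \cite{H3} treated dyadic fields, with a restriction in odd size, and M.~Corato-Zanarella \cite{CZ} gave another approach by counting lattices. In all these works $k'/k$ is unramified, and the general formula of Y.~Sakellaridis \cite{Sa} concerns split groups.

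Much less is available for ramified $k'/k$. Already for hermitian matrices, it is noted in \cite[\S 4.3]{H2} that no good expression of the spherical functions was known in size at least $3$. The case of size $2$ is due to Hironaka and, for general wild ramification, to D.~Ozeri \cite{Oz}. The difficulty is that hermitian lattices need not have orthogonal bases, and that the integrand defining the spherical function is not constant on Iwahori orbits.

This paper answers the three questions for $X=U(m)/(U(n)\times U(m-n))$ and {\it every ramified} separable $k'/k$. The ramification may be wild, $k$ may have any characteristic, $m$ and $n\le m/2$ are arbitrary, and $K$ is any special maximal compact subgroup of the quasi-split group $U(m)$. Groups that are not quasi-split and non-special $K$ are not treated.

In \S 1 we classify the $K$-orbits in $X$ by hermitian lattices of rank $n$, and define spherical functions $\omega(x;\nu)$. The parameter $\nu$ runs over a union $\Xi$ of $2^n$ complex tori, on which the Weyl group $W$ of type $C_n$ acts. For odd $m$ this action is twisted by the quadratic character of $k'/k$.

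In \S 2 we give an explicit factor $G(\nu)$ for which $G(\nu)\omega(x;\nu)$ is a $W$-invariant regular function on $\Xi$ (Theorem~\ref{feq}).

In \S 3 we prove an explicit formula for $\omega(x;\nu)$ at {\it every} point of $X$ (Theorem~\ref{explicit}). Its main new ingredient is an exact evaluation of Iwahori averages for arbitrary hermitian lattices (Proposition~\ref{average}).

In \S 4 we show that the spherical Fourier transform is an isomorphism (Theorem~\ref{iso}):
\[
\SKX\ \cong\ \begin{cases}
\bigoplus_{b=0}^n \C[z_1+z_1^{-1},\dots,z_n+z_n^{-1}]^{S_{n-b}\times S_b} & \text{if $m$ is even},\\[1mm]
\C[z_1^{\pm1},\dots,z_n^{\pm1}]^{S_n} & \text{if $m$ is odd}.
\end{cases}
\]
For $m=2n$ and $m=2n+1$ it follows that each of the two $G$-orbits in $X$ gives a free $\hec$-module of rank $2^{n-1}$. In \S 5 we prove the Plancherel formula (Theorem~\ref{planch}).

The reduction of the functional equations to rank one and the use of W.~Casselman's basis \cite{C1} follow \cite{H1, H2}. Terms outside the little Weyl group are discarded as in \cite{Sa}. The reduced matrices of \S 3 and the argument for injectivity in \S 4 adapt to hermitian lattices the maximal norm splittings and bases of norm generators introduced by C.~N.~Beli \cite{Be} for quadratic lattices. The classification of hermitian lattices is due to R.~Jacobowitz \cite{Ja}; we prove directly what we need about them.

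\section{Spherical function $\omega(x;\nu)$ on $X$}

{\bf 1.1.} Let $k'/k$ be a ramified separable quadratic extension, with norm $N$, trace $\Tr$ and quadratic character $\eta$. Let $\cO\supset\fp$ and $\cO'\supset\fP$ be the rings of integers and their maximal ideals, and $q=|\cO/\fp|$. Fix a prime element $\varpi$ of $k'$ and put $\pi=N\varpi$, $\cN=N(\cO'^\times)$. We normalize $v(\pi)=1$, $v(\varpi)=\frac12$ and $|\pi|=q^{-1}$. Let $\fP^d$ be the different; $d\ge2$ exactly when $q$ is even. We use the following facts (\cite[Ch.~V, \S 3]{Se}).
\begin{itemize}
\item $\Tr(\fP^j)=\fp^{\lfloor (j+d)/2\rfloor}$, and $\eta$ has conductor $\fp^d$. In particular $1+\fp^d\subset\cN$.
\item If $1\le j\le d$ and $N\lambda\in1+\fp^j$, then $\lambda$ is congruent modulo $\fP^j$ to an element of norm $1$.
\end{itemize}
Hermitian forms are linear in the first variable, and $Q(w)=(w,w)$. The Gram matrix of $b_1,\dots,b_n$ has $(i,j)$-entry $(b_j,b_i)$. We write $y[g]=g^*yg$, and $d_j(y)$ for the upper left minor of size $j$. Let $Y_j$ be the set of nondegenerate hermitian matrices of size $j$.

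\begin{lem}\label{norm}
Let $\phi_1,\phi_2$ be linear maps from an $\cO'$-module to $\fP^{-d}/\cO'$ such that $N\circ\phi_1=N\circ\phi_2$ with values in $k/\cO$. Then $\phi_2=\zeta\phi_1$ for some $\zeta$ of norm $1$.
\end{lem}

\proof
The two maps have the same kernel, hence the same image $\fP^{-j}/\cO'$, and we may assume $1\le j\le d$. So $\phi_2=\lambda\phi_1$ for a unit $\lambda$, and $N\lambda\in1+\fp^j$. Apply the second fact above.
\qed

Let $h=\lfloor m/2\rfloor$ and $1\le n\le h$. Take $\kappa=0$ if $m$ is even and $\kappa\in\{0,1\}$ if $m$ is odd, and put $\gamma=\varpi^{\kappa-d}$. Then $\Tr(\gamma\cO')=\cO$. Let $V$ be the orthogonal sum of $h$ planes with isotropic bases $e_i,e_i'$, $(e_i,e_i')=\gamma$, and, for odd $m$, of a line $k'e_0$ with $Q(e_0)=u\in\cO^\times$. Let $L$ be the lattice spanned by this basis, and set
\[
G=U(V),\qquad K=\{g\in G\mid gL=L\},\qquad L^\sharp=\{w\in V\mid (w,L)\subset\gamma\cO'\}.
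\]
Thus $L^\sharp=L$ for even $m$, and $L^\sharp=L+\cO'\gamma e_0$ for odd $m$. The group $G$ is the quasi-split unitary group, and up to conjugacy these $K$ are all its special maximal compact subgroups (cf.\ \cite[1.15, 3.11]{Ti}). Scaling the form by a unit, we take $u=(-1)^{n-1}$. This only simplifies a sign in (\ref{Etau}) and is not used in Theorem~\ref{cartan} or Lemma~\ref{rank1}.

Let $X$ be the set of nondegenerate $n$-dimensional subspaces of $V$. By Witt's theorem it consists of two $G$-orbits $X^\pm$, distinguished by $\eta(\det x)$. For $m=2n$ these are the spaces $X_T$ of \cite{H1}, formed with respect to our $k'/k$. In that case $K$ is the group $U(H_n)\cap GL_{2n}(\cO')$ of \cite{H1} if $d$ is even; if $d$ is odd, the latter group is not special.

Let $B=TU$ be the stabilizer of the flag defined by $e_1,\dots,e_h$, with $T$ diagonal and modulus character $\delta$. Let $V_j$ be the orthogonal complement of the first $j$ planes. The stabilizer of $\langle e_1,\dots,e_j\rangle$ is $(GL_j(k')\times U(V_j))U_j$, with unipotent radical $U_j$.

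For $e=e_i$ and $b\in L$ orthogonal to $e_i,e_i'$, choose $c\in\gamma\cO'$ with $\Tr c=Q(b)$. Then $K$ contains the Eichler transformation
\begin{equation}\label{eichler}
w\longmapsto w+\gamma^{-1}(w,e)\,b-\bar\gamma^{-1}(w,b)\,e-cN(\gamma)^{-1}(w,e)\,e .
\end{equation}
It also contains an element exchanging $\cO'e_i$ and $\cO'e_i'$ and fixing the other basis vectors.

\medskip\noindent
{\bf 1.2.} For $x\in X$ let $p_x$ be the orthogonal projection onto $x$, and set
\[
\Lambda(x)=p_x(L),\qquad M(x)=x\cap L^\sharp .
\]
These lattices are dual for the pairing $\gamma^{-1}(\ ,\ )$. Let $D(x)$ be the Gram matrix of $p_xe_1,\dots,p_xe_n$, and $f_j(x)=d_j(D(x))$. If $f_n(x)\ne0$, then $x$ has a unique basis of the form
\begin{equation}\label{chart}
w_i=e_i'+u_i+\sum_{l\le n}c_{li}e_l\qquad(u_i\in V_n),
\end{equation}
and its Gram matrix is $N(\gamma)D(x)^{-1}$. We call $x$ {\it standard} if $p_xe_1,\dots,p_xe_n$ is a basis of $\Lambda(x)$. Equivalently, the $w_i$ form a basis of $M(x)$.

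\begin{thm}\label{cartan}
{\rm (i)} For any Gram matrix $y$ of $\Lambda(x)$, the orbit $Kx$ contains a standard point $x'$ with $D(x')=y$.

{\rm (ii)} Two points $x,x'$ lie in the same $K$-orbit if and only if $\Lambda(x)$ and $\Lambda(x')$ are isometric.
\end{thm}

\proof
(i) Choose $x$ in its orbit so that the map
\[
M(x)/\varpi M(x)\longrightarrow(\cO'/\fP)^h,\qquad w\longmapsto(\gamma^{-1}(w,e_i))_i
\]
has maximal rank $j$. Using $GL_h(\cO')$, we may assume that the coordinates with $i>j$ vanish. Suppose $j<n$. Put $e=e_{j+1}$, $e'=e'_{j+1}$, and let $w$ represent a nonzero element of the kernel. Since $w$ is primitive in $L^\sharp$, we have $(w,L)=\gamma\cO'$.

If $\gamma^{-1}(w,e')$ is not a unit, then $\gamma^{-1}(w,b)$ is a unit for some $b\in L$ orthogonal to $e,e'$. The transformation (\ref{eichler}) then makes $\gamma^{-1}(w,e')$ a unit and does not change the displayed map. Exchanging $e$ and $e'$ now increases the rank, a contradiction. So $j=n$ and $x$ is standard. The group $GL_n(\cO')$ makes any change of basis.

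(ii) We need only consider standard $x,x'$ with $D(x)=D(x')$. Their bases $w_i,w_i'$ in (\ref{chart}) lie in $L^\sharp$ and have the same Gram matrix. For odd $m$, the value $Q(w)$ of $w\in L^\sharp$ is congruent modulo $\cO$ to $u$ times the norm of the $e_0$-coordinate. By Lemma~\ref{norm}, after multiplying $e_0$ by an element of norm $1$, we have $u_i\equiv u_i'\pmod L$. For even $m$ this congruence is automatic.

By (\ref{eichler}) we may then assume $u_i=u_i'$. The linear map fixing $e_1,\dots,e_n$ and $V_n$ and sending $w_i$ to $w_i'$ is an isometry which preserves $L$.
\qed

Set $X^{(j)}=\{x\in X\mid f_j(x)\ne0\}$, and let $X_j$ be the set of nondegenerate subspaces of dimension $n-j$ in $V_j$. To $x\in X^{(j)}$ we attach the upper left block of size $j$ of $D(x)$, and the projection of $x\cap\langle e_1,\dots,e_j\rangle^\perp$ to $V_j$.

\begin{lem}\label{fibre}
This map $X^{(j)}\to Y_j\times X_j$ is equivariant for $GL_j(k')\times U(V_j)$ and has a continuous section. The group $U_j$ acts simply transitively on its fibres.
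\end{lem}

\proof
Write $x=x_1\perp x_2$ with $x_1=\langle p_xe_1,\dots,p_xe_j\rangle$. The space $x_1$ has a basis (\ref{chart}), with $j$ in place of $n$. An element of $U_j$ makes all $u_i$ zero, and then $x_2\subset V_j$. The Gram matrix of the basis becomes $\gamma c+(\gamma c)^*$. The elements of $U_j$ preserving the condition $u_i=0$ translate $\gamma c$ by arbitrary skew-hermitian matrices. For a section, take $\gamma c$ to be the Gram matrix times a fixed element of trace $1$.
\qed

Consequently the value of a $U_j$-invariant functional on $f\in\cS(X^{(j)})$ depends only on the push-forward of $f\,dx$ to $Y_j\times X_j$. Here $\cS$ denotes locally constant compactly supported functions. The $G$-invariant measure $dx$ is a constant multiple of the quotient by $GL_n(k')$ of the measure $|\det((w_j,w_i))|^{-m}dw$ on $V^n$. The constant will be fixed in \S 5.

\medskip\noindent
{\bf 1.3.} Let $\cA=(k^\times/\cN)^n$, and let $\Xi$ be its group of complex characters $\nu=(\nu_1,\dots,\nu_n)$. Write
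\[
\nu_i(t)=\eta(t)^{o_i}z_i^{v(t)}\qquad(o_i\in\{0,1\},\ z_i\in\C^\times).
\]
The functions $\nu\mapsto\nu(a)$, $a\in\cA$, form a basis of the ring $\C[\Xi]$ of regular functions. Put
\[
\rho_i=\frac{m+1}2-i,\qquad\rho=\rho_n,\qquad
\Delta_\nu(a)=\prod_{i=1}^n\nu_i(a_i)\,\eta(a_i)^{n-i}\,|a_i|^{-\rho_i}.
\]
The set $X^{op}=\bigcap_jX^{(j)}$ has complement of measure zero. On it, let $a_i(x)=f_i(x)/f_{i-1}(x)$ with $f_0=1$, and
\[
\Delta_\nu(x)=\Delta_\nu(a(x))=\prod_{j=1}^n\theta_j(f_j(x)),\qquad
\theta_j=\nu_j\nu_{j+1}^{-1}\eta|\cdot|^{-1}\ \ (j<n),\quad\theta_n=\nu_n|\cdot|^{-\rho}.
\]
Let $\cD\subset\Xi$ be the open set where all $|\theta_j(\pi)|<1$. For $\nu\in\cD$ the function $\Delta_\nu$, extended by zero, is continuous on $X$, and we define
\[
\omega(x;\nu)=\int_K\Delta_\nu(gx)\,dg .
\]
Compact groups are always given total measure $1$.

Put $z_i=q^{-\rho_i}$ for $n<i\le h$, and $\chi_\nu(t)=\prod_{i\le h}z_i^{-v(Nt_i)}$ for $t\in T$ with $te_i=t_ie_i$. Then $\Delta_\nu(bx)=\chi_\nu\delta^{1/2}(b)\Delta_\nu(x)$ for $b\in B$. Hence $\omega(\cdot\,;\nu)$ is an eigenfunction of $\hec$, whose eigenvalue is the Satake transform evaluated at $(z_1,\dots,z_h)$. This defines a surjection
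\begin{equation}\label{satake}
\hec\longrightarrow\cR_0=\C[z_1+z_1^{-1},\dots,z_n+z_n^{-1}]^{S_n}\subset\C[\Xi],
\end{equation}
which is an isomorphism if $n=h$.

\section{Functional equations, possible zeros and poles}

{\bf 2.1.} We begin with two computations in rank one. Let $\psi$ be an additive character of $k$ of conductor $\cO$. For a character $\mu$ of $k^\times$, put $L(s,\mu)=(1-\mu(\pi)q^{-s})^{-1}$ if $\mu$ is unramified, and $L(s,\mu)=1$ otherwise. The functional equation in the first lemma is known in characteristic $0$ (see \cite[\S 4.3]{H2}, \cite{Oz}, and also \cite{Of}). We give a uniform proof.

\begin{lem}\label{binary}
Let $y\in Y_2$, and let $\mu$ be a character of $k^\times/\cN$ with $z=\mu(\pi)$, $|z|<1$. Put $\varepsilon=1$ if $\mu$ is unramified and $\varepsilon=-1$ otherwise, and $\theta=\mu\eta|\cdot|^{-1}$. Then
\[
\zeta(y;\mu)=\frac{L(1,\mu)}{L(0,\mu\eta)}\int_{GL_2(\cO')}\theta(d_1(y[g]))\,dg
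\]
is a Laurent polynomial in $z$, and $\mu(-\pi^d)^\varepsilon\zeta(y;\mu)=\mu(\det y)\,\zeta(y;\mu^{-1})$.
\end{lem}

\proof
Put $\Gamma(b)=\int_{\cO'^2}\psi(b\,y[c])\,dc$ and $D=\pi^d\det y$. The quadratic form $b\,y[c]$ over $k$ is a multiple of a quaternion norm form, and its Weil index is $\eta(-D)$ (\cite[Prop.~4]{We}). The lattice dual to $\cO'^2$ for the polar form of $y[c]$ has Gram matrix $\pi^{-d}y^{-1}$, which is $GL_2(\cO')$-equivalent to $D^{-1}\bar y$. So Weil's formula for the Fourier transform of a quadratic character (\cite[Th.~2]{We}) gives
\[
\Gamma(b)=\eta(-D)\,|D|^{-1}|b|^{-2}\,\Gamma(-1/(Db)).
\]
In particular $\Gamma(b)$ is $1$ for small $b$, and a constant times $|b|^{-2}$ for large $b$. The integral $\Phi(\mu)=\int_k\Gamma(b)\theta(b)^{-1}|b|^{-1}db$ therefore converges for $q^{-1}<|z|<q$, and
\[
\Phi(\mu)=\mu(-D)\Phi(\mu^{-1}).
\]
If $\varepsilon=1$, then $\Phi$ is a Laurent polynomial. If $\varepsilon=-1$, it becomes one after multiplication by $(1-q^{-1}z)(1-q^{-1}z^{-1})$.

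Since $\Gamma$ is integrable, the values $y[c]$ have a bounded density on $k$. Let $q^{-1}<|z|<1$. The integral of $\psi(bt)\theta(b)^{-1}|b|^{-1}$ over a ball about $0$ is $O(|\theta(t)|)$ uniformly. For large balls it equals $\theta(t)$ times a nonzero constant times
\[
z^d\quad(\varepsilon=1),\qquad\text{or}\qquad(1-z)/(1-q^{-1}z^{-1})\quad(\varepsilon=-1).
\]
So $\Phi(\mu)$ is $\int_{\cO'^2}\theta(y[c])\,dc$ times the same factor. Restricting to primitive $c$ multiplies this integral by $1-q^{-1}z$. Hence $\zeta(y;\mu)$ is a constant multiple of $z^{-d}\Phi(\mu)$ if $\varepsilon=1$, and of $(1-q^{-1}z)(1-q^{-1}z^{-1})\Phi(\mu)$ if $\varepsilon=-1$. Both assertions follow.
\qed

For a character $\nu$ of $k^\times/\cN$, put $\nu^\dagger=\nu^{-1}\eta^m$. With $z=\nu(\pi)$, define
\[
S(a;\nu)=\begin{cases}
\nu(a)(1-q^{-1}z^2)\sum_{i=0}^{-d-v(a)}z^{2i}&\text{if $m$ is even and }v(a)\le-d,\\[1mm]
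\nu(a)+\eta(u)z^\kappa\nu^\dagger(a)&\text{if $m$ is odd and }v(a)\le0,\\[1mm]
0&\text{otherwise}.
\end{cases}
\]

\begin{lem}\label{rank1}
Let $n=1$, and let $(a)$ be a Gram matrix of $\Lambda(x)$. With a constant $c_x$ independent of $\nu$,
\[
(1-q^{\rho-1}z)\,\omega(x;\nu)=c_x\bigl(S(a;\nu)-q^{-\rho}S(\pi a;\nu)\bigr).
\]
\end{lem}

\proof
Put $t=N(\gamma)/a$. For $w\in L^\sharp$ let $\xi$ be its $e_1'$-coordinate. If $Q(w)=t$, then $f_1(k'w)=aN\xi$. Let $A(t)$ be the integral of $(q^\rho z)^{v(N\xi)}$ over $\{w\in L^\sharp\mid Q(w)=t\}$ for the fibre measure. The primitive vectors contribute
\[
A(t)-q^{1-m}\cdot q^\rho z\,A(t/\pi)=A(t)-q^{-\rho}z\,A(t/\pi).
\]
They form a single $K$-orbit by Theorem~\ref{cartan}, since $K$ contains the scalars of norm $1$. So it suffices to show that $(1-q^{\rho-1}z)\nu(a)A(t)$ is a fixed multiple of $S(a;\nu)$ for all $a\in k^\times$.

If $v(N\xi)=j$, then the contribution of the first plane to $Q(w)$ is uniformly distributed on $\fp^{\lfloor(j+\kappa)/2\rfloor}$. Let $\Gamma(b)$ be the mean of $\psi(bQ)$ over $L^\sharp\cap V_1$. Fourier inversion and summation over $j$ give
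\[
\frac{1-q^{\rho-1}z}{1-q^{-1}}A(t)=\int_\cO\Gamma(b)\psi(-bt)\,db+\sum_{i\ge1}(q^{\rho-1}z)^{2i-\kappa}\int_{v(b)=-i}\Gamma(b)\psi(-bt)\,db .
\]
Each of the $h-1$ planes in $V_1$ contributes to $\Gamma(b)$ the factor $1$ if $b\in\cO$, and $q^{-(2i-\kappa)}$ if $v(b)=-i<0$.

For even $m$ the right side vanishes if $v(t)<0$. Otherwise it is
\[
1+\sum_{i=1}^{v(t)}z^{2i}-q^{-1}\sum_{i=1}^{v(t)+1}z^{2i},
\]
as required. For odd $m$ it vanishes unless $t\in\fp^{\kappa-d}$. The density of $Q$ on $\cO'\gamma e_0$ is proportional to $1+\eta(ut)$ on $\fp^{\kappa-d}$. The mean of this function over $t+\fp^i$, $i\ge0$, is $1$ for $i<v(t)+d$, and $1+\eta(ut)$ for $i\ge v(t)+d$. So the right side is proportional to $1+\eta(ut)z^{2(v(t)+d)-\kappa}=S(a;\nu)/\nu(a)$.
\qed

The constant is determined by $\omega(x;|\cdot|^\rho)=1$. For $m$ odd and $\kappa=0$ we obtain, with $C_1=(1-q^{-1})/(1-q^{-2\rho})$,
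\begin{equation}\label{oddone}
(1-q^{\rho-1}z)\,\omega(x;\nu)=\begin{cases}
C_1|a|^{-\rho}\bigl((1-q^{-\rho}z)\nu(a)+\eta(u)(1-q^{-\rho}z^{-1})\nu^\dagger(a)\bigr)&(v(a)<0),\\[1mm]
(1-q^{-1})\,\nu(a)&(v(a)=0).
\end{cases}
\end{equation}

\medskip\noindent
{\bf 2.2.} Return to general $n$. The group $W=S_n\ltimes\{\pm1\}^n$ acts on $\Xi$ by permutations and by the substitutions $\nu_i\mapsto\nu_i^\dagger$. Its simple reflections are $\sigma_i=(i\ i+1)$ for $i<n$, and $\sigma_n:\nu_n\mapsto\nu_n^\dagger$. With $\be_i$ the unit vectors of $\Z^n$, set
\[
\Sigma_s^+=\{\be_i\pm\be_j\mid i<j\},\qquad\Sigma^+=\Sigma_s^+\cup\{2\be_i\mid 1\le i\le n\},
\]
\[
\nu^{\be_i-\be_j}=\nu_i/\nu_j,\qquad\nu^{\be_i+\be_j}=\nu_i/\nu_j^\dagger,\qquad\nu^{2\be_i}=\nu_i/\nu_i^\dagger .
\]
Put $\varepsilon_{ij}=(-1)^{o_i+o_j}$, and define
\begin{align*}
E(\nu)&=\begin{cases}
\prod_{i\le n}z_i^{\,d}\ \prod_{i<j}\nu_i(-\pi^d)^{\varepsilon_{ij}}&\text{if $m$ is even},\\[1mm]
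\prod_{i\le n}z_i^{-\kappa o_i}\prod_{i<j}\nu_j(-\pi^d)^{-\varepsilon_{ij}}&\text{if $m$ is odd},
\end{cases}\\
G(\nu)&=E(\nu)\prod_{\alpha\in\Sigma_s^+}\frac{L(1,\nu^\alpha)}{L(0,\nu^\alpha\eta)}\ \prod_{i=1}^nL(1,\nu^{2\be_i})\,(1-q^{\rho-1}z_i),\\
H(\nu)&=E(\nu)\prod_{\alpha\in\Sigma_s^+}\frac{L(0,\nu^\alpha)}{L(1,\nu^\alpha\eta)}\ \prod_{i=1}^nL(0,\nu^{2\be_i})\,(1-q^{-\rho}z_i).
\end{align*}
From the definition and $u=(-1)^{n-1}$ we see that
\begin{align}
E(\nu)/E(\sigma_i\nu)&=(\nu_i/\nu_{i+1})(-\pi^d)^{\varepsilon_{i,i+1}}\qquad(i<n),\label{Esi}\\
E(\sigma_n\nu)/E(\nu)&=z_n^{-2d}\quad(m\text{ even}),\qquad\eta(u)z_n^\kappa\quad(m\text{ odd}).\label{Etau}
\end{align}

\begin{thm}\label{feq}
For every $x\in X$, the function $\Psi(x;\nu)=G(\nu)\,\omega(x;\nu)$ belongs to $\cR=\C[\Xi]^W$. In particular $\omega(x;\nu)$ is rational, and $\omega(x;\nu)=G(\sigma\nu)G(\nu)^{-1}\omega(x;\sigma\nu)$ for $\sigma\in W$.
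\end{thm}

\proof
For $a\in\cA$ put $v_j(a)=v(a_1\cdots a_j)$. By a {\it series} we mean a formal sum $\sum_ac_a\nu(a)$ on whose support all $v_j$ are bounded below. Both $\omega(x;\nu)$ and $G(\nu)$ are series, absolutely convergent on $\cD$. We show that their product is formally invariant under each $\sigma_i$. Its support is then $W$-stable with $v(a_1)$ bounded below, hence finite, which proves the theorem.

Write $G=G_iG^i$, where
\[
G_i=E\cdot\frac{L(1,\nu_i/\nu_{i+1})}{L(0,\eta\nu_i/\nu_{i+1})}\quad(i<n),\qquad G_n=E\cdot L(1,\nu^{2\be_n})(1-q^{\rho-1}z_n).
\]
The reflection $\sigma_i$ preserves $v_j$ for $j\ne i$ and permutes the factors of $G^i$. So the homogeneous parts of $G^i$ for the degree $\sum_{j\ne i}v_j$ are $\sigma_i$-invariant elements of $\C[\Xi]$.

Decompose the integral over $K$ according to the values $v(f_j(gx))$, $j\ne i$. Each piece is compact, and each monomial of $G_i\omega$ receives contributions from finitely many pieces. It suffices to show that each piece contributes a $\sigma_i$-invariant element of $\C[\Xi]$ to $G_i\omega$.

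For $i<n$, average first over the group $GL_2(\cO')$ acting on $e_i,e_{i+1}$. It fixes $f_j$ modulo $\cN$ for $j\ne i$. At a point $x'$, let $y$ be the Gram matrix of the components of $p_{x'}e_i,p_{x'}e_{i+1}$ orthogonal to $p_{x'}e_1,\dots,p_{x'}e_{i-1}$. Then $a_i=d_1(y)$ and $a_ia_{i+1}=\det y$. Up to a $\sigma_i$-invariant monomial, $G_i$ times the average is
\[
E(\nu)\,\nu_{i+1}(\det y)\,\zeta(y;\nu_i/\nu_{i+1}).
\]
This is regular and $\sigma_i$-invariant by Lemma~\ref{binary} and (\ref{Esi}).

For $i=n$, average over $K\cap U(V_{n-1})$. The number $a_n(x')$ is the invariant $f_1$ of the line in $V_{n-1}$ given by Lemma~\ref{fibre}. So Lemma~\ref{rank1} applies to $V_{n-1}$, with the same $\rho$. By (\ref{Etau}), the function $E(\nu)L(1,\nu^{2\be_n})S(a;\nu_n)$ is regular and $\sigma_n$-invariant for each $a$.

In both cases only finitely many orbits of the rank one data occur on a compact piece. This finishes the proof.
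\qed

\section{Explicit formulas}

{\bf 3.1.} For a hermitian matrix $y$, let $r(y)$ be the minimum of $v(y[c])$ over integral vectors $c$, and let $s(y)$ be the least valuation of an entry. The formula for traces gives
\begin{equation}\label{rs}
s(y)\le r(y)\le s(y)+d/2 .
\end{equation}
If all entries of $g$ have valuation at least $l$, then $r(y[g])\ge r(y)+2l$ and $s(y[g])\ge s(y)+2l$.

A {\it block} is an element of $Y_1$, or an element $\fb\in Y_2$ with $v(\det\fb)<2r(\fb)$. Put $r'=r$ in the first case and $r'(\fb)=v(\det\fb)-r(\fb)$ in the second. Then $2s=r+r'$ and $0\le r-r'\le d$. The inverse of a block with invariants $(r,r')$ has invariants $(-r',-r)$. A binary matrix which is not a block is diagonalizable over $\cO'$, since a vector attaining $r$ splits off.

We call $y\in Y_n$ {\it reduced} if it is an orthogonal sum of blocks, both $r$ and $r'$ are non-decreasing along the blocks, and the upper left entry of each block $\fb$ has valuation $r(\fb)$.

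\begin{lem}\label{reduced}
Every nondegenerate hermitian lattice has a reduced Gram matrix.
\end{lem}

\proof
Splitting off one or two basis vectors at an entry of least valuation, and repeating, we obtain a decomposition into blocks. Choose one for which $\sum(r-r')$ is least. It suffices to show that no two blocks satisfy $r(\fb)>r(\fc)$ and $r'(\fb)<r'(\fc)$.

Suppose they do. Then $\fb$ is binary, with basis $b_1,b_2$. Passing to the dual lattice if necessary, we may assume $s(\fb)\le s(\fc)$. Take $c$ in $\fc$ with $v(Q(c))=r(\fc)$, and let $\fb_1$ be spanned by $b_1+c$ and $b_2$. Its determinant $\det\fb+Q(c)Q(b_2)$ has valuation $2s(\fb)$. Also $s(\fb_1)=s(\fb)$ and $r(\fb_1)=r(\fc)$. Hence $\fb\perp\fc=\fb_1\perp\fc_1$, where $\fc_1$ is the projection of $\fc$ to the orthogonal complement of $\fb_1$.

This projection changes $Q(c')$ by $-N((c',c))Q(b_2)/\det\fb_1$, whose valuation is at least $r(\fb)>r(\fc)$. So $\fc_1$ has the same invariants as $\fc$. But $r-r'$ is smaller for $\fb_1$ than for $\fb$; if it is zero, we diagonalize $\fb_1$. This contradicts the choice of the decomposition.
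\qed

For a reduced $y$, put
\[
a_j=d_j(y)/d_{j-1}(y),\qquad l_j=v(a_{j+1})-v(a_j).
\]
A binary block contributes the valuations $r,r'$, in this order, to the sequence $v(a_j)$. Call $j$ a {\it cut} if a block ends at position $j$. If $j<n$ is a cut, then $l_j\ge0$. Otherwise $-d\le l_j<0$. For $j<n$ define
\[
t_j(\nu)=\begin{cases}
1&\text{if }l_j\ge d-1,\\[1mm]
\dfrac{1-\varepsilon_{j,j+1}}2&\text{if }-d<l_j\le d-2,\\[3mm]
\dfrac{1-\varepsilon_{j,j+1}}2\cdot\dfrac{1-q^{-1}}{1-z_j/z_{j+1}}&\text{if }l_j=-d .
\end{cases}
\]
If $y$ is a Gram matrix of $\Lambda(x)$, we call $x$ {\it exceptional} when $m$ is odd, $\kappa=0$ and $v(a_n)=0$. Set
\[
t_n(\nu)=\begin{cases}
\dfrac{1-q^{-2\rho}}{2(1-q^{-\rho}z_n)}&\text{if $x$ is exceptional},\\[3mm]
1&\text{otherwise},
\end{cases}
\qquad\quad C=\prod_{i=h-n+1}^h\frac{1-q^{-1}}{1-q^{-2i}} .
\]

\begin{thm}\label{explicit}
Let $x$ be any point of $X$, and $y$ any reduced Gram matrix of $\Lambda(x)$. Then
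\[
\omega(x;\nu)=\frac{C}{G(\nu)}\sum_{\sigma\in W}H(\sigma\nu)\,\Delta_{\sigma\nu}(a)\prod_{j=1}^nt_j(\sigma\nu).
\]
\end{thm}

\begin{rem}{\rm
Let $m$ be even, $n=2$ and $x=\langle e_1,e_1'\rangle$. Then $\Lambda(x)$ has no orthogonal basis, and we may take $a=(1,-\pi^{-d})$. The theorem gives $\Psi(x;\nu)=0$ if $o_1=o_2$, and
\[
\Psi(x;\nu)=\eta(-1)\,q^{-d\rho}\,\frac{(1-q^{-1})^2(1-q^{-2})}{1-q^{-m}}\qquad\text{if }o_1\ne o_2 .
\]
This constant is the value of $G$ at $\nu=(\eta|\cdot|^{\rho_1},|\cdot|^{\rho_2})$, where $\omega=1$.
}\end{rem}

\noindent
{\bf 3.2.} Let $I_0^{(n)}\subset GL_n(\cO')$ consist of the matrices that are upper triangular modulo $\varpi$.

\begin{propos}\label{average}
For a reduced $y\in Y_n$ and $\nu\in\cD$, one has
\[
\int_{I_0^{(n)}}\prod_{j=1}^n\theta_j(d_j(y[g]))\,dg=\Delta_\nu(a)\prod_{j<n}t_j(\nu).
\]
\end{propos}

\proof
Fix $g\in I_0^{(n)}$. Clearly $d_n(y[g])\in d_n(y)\cN$.

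\smallskip
{\it Step 1. If $j<n$ is a cut, then $d_j(y[g])\in d_j(y)\,\cN\,(1+\fp^{l_j+1})$.}

Write $y=y'\perp y''$ with $y'$ of size $j$ and last block $\fb$, and put $P=y'^{-1}$. Then $r(P)=-r'(\fb)$ and $s(P)=-s(\fb)$. The upper left part of size $j$ of $y[g]$ is $(y'+\Theta)[g_1]$. Here $g_1\in I_0^{(j)}$, and $\Theta=\sum_\fc\fc[g_\fc]$ is a sum over the blocks of $y''$ with $g_\fc\equiv0\pmod\varpi$.

For $\Theta$, and for any of its partial sums, we have $r(\Theta)\ge r(\fb)+1$ and $s(\Theta)\ge s(\fb)+1$. Hence $Z=(1+\Theta P)^{-1}\equiv1\pmod\varpi$, and
\begin{equation}\label{inverse}
(y'+\Theta)^{-1}=PZ=(P+\Theta[P])[Z],\qquad r(\Theta[P])\ge r(\fb)+1-2s(\fb)=1-r'(\fb).
\end{equation}
Adding a further term $\fc[g_\fc]$ to a partial sum $\Theta$ multiplies $\det(y'+\Theta)$ by $\det(1+p\fc)$, where $p=(y'+\Theta)^{-1}[g_\fc^*]$. By (\ref{inverse}), $r(p)\ge1-r'(\fb)$ and $s(p)\ge1-s(\fb)$. Since $r(\fc)-r'(\fb)\ge l_j$, the factor lies in $1+\fp^{l_j+1}$ if $\fc$ has size $1$. For size $2$,
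\begin{align*}
\det(1+p\fc)={}&N(1+p_{12}\fc_{21})+p_{11}\fc_{11}+p_{22}\fc_{22}+p_{11}p_{22}\fc_{11}\fc_{22}\\
&-p_{11}p_{22}N(\fc_{12})-N(p_{12})\fc_{11}\fc_{22}.
\end{align*}
The first term is in $\cN$, and the next three are in $\fp^{l_j+1}$. The last two have valuations at least $l_j+2+r'(\fc)-r'(\fb)$ and $l_j+2+r(\fc)-r(\fb)$. As $y$ is reduced, the claim follows.

\smallskip
When $d_{j-1}(y[g])\ne0$, let $y^{(j)}$ be the binary Gram matrix obtained from $y[g]$ by taking the components of the $j$-th and $(j+1)$-st basis vectors orthogonal to the earlier ones.

\smallskip
{\it Step 2. If $\fb$ is a block in positions $j,j+1$, then $y^{(j)}$ is a block with the invariants of $\fb$. If moreover $l_j>-d$, then $v(d_j(y[g]))=v(d_j(y))$.}

By Step 1, $y^{(j)}$ is defined and $v(\det y^{(j)})=v(\det\fb)$. Use (\ref{inverse}) at the cut $j+1$, with $\Theta=0$ if $j+1=n$. The inverse of $y^{(j)}$ is the lower right binary part of $(P+\Theta[P])[Zg_1^{*-1}]$, and $Zg_1^{*-1}$ is lower triangular modulo $\varpi$. So this inverse is $\fb^{-1}[g_2^{*-1}]$, with $g_2\in I_0^{(2)}$, plus a matrix with $r>-r'(\fb)$. Taking the adjugate of a binary matrix is linear and preserves $r$. Therefore
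\[
y^{(j)}=(\text{unit})\cdot\fb[g_2]+(\text{a matrix with }r>r(\fb)).
\]
This proves the first claim. If $l_j>-d$, then $\Tr(\fb_{12}\fP)\subset\fp^{r(\fb)+1}$. So the upper left entry of $\fb[g_2]$ has valuation $r(\fb)$, which proves the second.

\smallskip
{\it Step 3.} By Step 1, $\theta_j(d_j(y[g]))$ is constant if $l_j\ge d-1$. Let $l_j\le d-2$. Multiply $g$ on the right by the elementary matrix with $(j+1,j)$-entry $t\in\fP$. This leaves $d_i$ unchanged for $i\ne j$, and replaces $d_j$ by
\[
d_{j-1}(y[g])\,y^{(j)}[c_t],\qquad c_t={}^t(1,t).
\]
Since $y$ is reduced, $l_{j\pm1}\ge-l_j>-d$ whenever these are defined. So $v(d_{j\pm1})$ is constant by Steps 1 and 2. It suffices to show, for every $g$, that the mean of $\theta_j(d_j)$ over $t$ is $t_j(\nu)\theta_j(d_j(y))$; we can then treat the indices $j$ one after another. Note that $\theta_j$ is unramified exactly when $\varepsilon_{j,j+1}=-1$, and that $\theta_j(\pi)=qz_j/z_{j+1}$.

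Suppose $l_j=-d$, and put $r=v(a_j)$. By Step 2 the off-diagonal entry of $y^{(j)}$ has valuation $r-d/2$. As a function of $t\in\fP\cong\cO^2$, the value $\pi^{-r}y^{(j)}[c_t]$ is an integral constant, plus a linear form onto $\cO$, plus $\pi$ times an integral quadratic form. By Hensel's lemma it is uniformly distributed on $\cO$. This gives the stated mean.

Suppose $-d<l_j\le d-2$, so that $d\ge2$. Now $v(y^{(j)}[c_t])=v(a_j)$ for all $t$, which settles the case of unramified $\theta_j$. We must show that $\eta(y^{(j)}[c_t])$ has mean zero. We first check that
\begin{equation}\label{defect}
v(\det y^{(j)})-2s(y^{(j)})=\max(l_j,0)\le d-2 .
\end{equation}
For $l_j<0$ this is Step 2. For $l_j\ge0$, write $y^{(j)}[c_t]=a'N(1+\beta t)+a''N(t)$, where $v(a')=v(a_j)$ and $v(a'')=v(a_{j+1})$. If $\beta$ were not integral, $t=-1/\beta$ would give a valuation larger than $v(a_j)$. So $s(y^{(j)})=v(a_j)$, and (\ref{defect}) holds.

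For $\lambda\in k'$ consider the $k$-linear map
\[
\iota(c)=c+\lambda\begin{pmatrix}0&1\\-1&0\end{pmatrix}\overline{y^{(j)}c}.
\]
Its two summands are orthogonal, and $y^{(j)}[\iota(c)]=(1+N(\lambda)\det y^{(j)})\,y^{(j)}[c]$. Since $q$ is even, every nonzero residue class contains a norm. So we can choose $\lambda$ with $v(N(\lambda)\det y^{(j)})=d-1$ and $\eta(1+N(\lambda)\det y^{(j)})=-1$. By (\ref{defect}), $\iota\equiv1\pmod\varpi$ on $\cO'^2$. Thus $\iota$ is a measure preserving bijection of $\cO'^\times\times\fP$ which reverses the sign of $\eta(y^{(j)}[c])$. The mean is zero.
\qed

\noindent
{\bf 3.3.} Let $I\subset K$ be the Iwahori subgroup compatible with $B$. It is the stabilizer of the flag defined by $e_1,\dots,e_h$ in $L/(L\cap\varpi L^\sharp)$. Let $W_G\supset W$ be the Weyl group of $G$.

We recall the following from \cite[\S 3 and the proof of Theorem 4.2]{C1}. Let $\chi$ be a regular unramified character of $T$, and $T_w:\Ind\chi\to\Ind w\chi$ the standard intertwining operators. There are constants $b_w$ such that
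\begin{equation}\label{cass}
\int_K\Phi(g)\,dg=\sum_{w\in W_G}b_w\,(T_w\Phi)(1)\quad(\Phi\in(\Ind\chi)^I),\qquad
b_1=\frac{\prod_{\beta>0}c_\beta(\chi^{-1})}{\sum_w[IwI:I]^{-1}},
\end{equation}
where $c_\beta$ are the rank one $c$-functions.

For our groups all the Iwahori parameters equal $q$. So the denominator of $b_1$ is $\prod_{i\le h}(1-q^{-2i})/(1-q^{-1})$. For $\chi=\chi_\nu$, the factors in the numerator are $(1-q^{-1}z^\beta)/(1-z^\beta)$. Here $z^\beta$ runs over $z_iz_j^{\pm1}$ $(i<j\le h)$, and over $z_i^2$ or $z_i$ $(i\le h)$ according as $m$ is even or odd. Inserting $z_j=q^{-\rho_j}$ for $j>n$, the products telescope, and we get
\begin{equation}\label{b1}
b_1=C\,c(\nu),\qquad c(\nu)=\frac{H(\nu)}{G(\nu)}=\prod_{\alpha\in\Sigma_s^+}\frac{1-q^{-1}z^\alpha}{1-z^\alpha}\prod_{i=1}^n\frac{L(0,\nu^{2\be_i})}{L(1,\nu^{2\be_i})}\cdot\frac{1-q^{-\rho}z_i}{1-q^{\rho-1}z_i}.
\end{equation}

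Take a generic $\nu\in\cD$; then $\chi_\nu$ is regular. Define the $G$-map $\cP:\cS(X)\to\Ind\chi_\nu$ by $\cP f(g)=\int_Xf(x)\Delta_\nu(gx)\,dx$, and put
\[
Z(f;\nu)=\cP f(1),\qquad D_w(f;\nu)=b_w\,(T_w\cP f)(1),\qquad\cL(f)=G(\nu)\sum_{w\in W_G}D_w(f;\nu).
\]
The functional $D_w$ transforms under $B$ by $(w\chi_\nu)\delta^{1/2}$. By (\ref{cass}),
\begin{equation}\label{LI}
\cL(f)=\int_Xf(x)\Psi(x;\nu)\,dx\qquad\text{if $f$ is $I$-invariant}.
\end{equation}

\begin{propos}\label{expansion}
The function $Z(f;\nu)$ is rational for all $f\in\cS(X)$. If $f$ is supported in $X^{(n)}$, then
\[
\cL(f)=C\sum_{\sigma\in W}H(\sigma\nu)Z(f;\sigma\nu).
\]
\end{propos}

\proof
Choose $t\in T$ with $v(t_1)>\dots>v(t_h)>0$ such that the numbers $\lambda_w=(w\chi_\nu)\delta^{1/2}(t)$ are distinct for generic $\nu$. For large $j$, the translate $t^jf$ is fixed by the lower unipotent part of $I$. Its average over $I$ is therefore its average over $I\cap B$. So (\ref{LI}) gives
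\[
\int_X(t^jf)(x)\,\Psi(x;\nu)\,dx=G(\nu)\sum_{w\in W_G}\lambda_w^jD_w(f;\nu)\qquad(j\gg0).
\]
By Theorem~\ref{feq} and a Vandermonde argument, each $D_w(f;\nu)$ is rational, and so is $Z=D_1/b_1$. The left side is $W$-invariant. If $w\chi_\nu=\chi_{\sigma\nu}$ with $\sigma\in W$, comparison of coefficients and (\ref{b1}) give
\[
G(\nu)D_w(f;\nu)=G(\sigma\nu)D_1(f;\sigma\nu)=C\,H(\sigma\nu)Z(f;\sigma\nu).
\]

By Lemma~\ref{fibre} with $j=n$, the restriction of any $D_w$ to $\cS(X^{(n)})$ is $U(V_n)$-invariant. So it vanishes unless $(w\chi_\nu)\delta^{1/2}$ is trivial on $T\cap U(V_n)$. Since $z_1,\dots,z_n$ are generic and $\rho_{n+1},\dots,\rho_h$ are distinct and positive, this happens only for $w\in W$.
\qed

{\it Proof of Theorem~\ref{explicit} for non-exceptional $x$.}\quad
We may assume that $x$ is standard and $D(x)=y$. For $g\in I$ we have
\begin{equation}\label{ge}
ge_j\in\cO'e_1+\dots+\cO'e_j+\cO'e_0+\varpi L,
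\end{equation}
where the term $\cO'e_0$ is absent for even $m$. If $\kappa=1$, it can be omitted too, because $Q(ge_j)=0$ and $\Tr(\gamma\fP)=\fp$.

Let $m$ be odd and $\kappa=0$. The least valuation of $Q$ on $M(x)$ is $-d-v(a_n)$. On $L^\sharp$ we have $v(Q(w))\ge-d$, with equality exactly when $\gamma^{-1}(w,e_0)$ is a unit. Hence $v(a_n)\le0$, and by duality $v(a_n)<0$ implies $p_xe_0\in\varpi\Lambda(x)$.

In each case we conclude that $(p_xge_j)_j=(p_xe_j)_j\,g_0$ with $g_0\in I_0^{(n)}$, so that $D(g^{-1}x)=y[g_0]$. The map $g\mapsto g_0$ commutes with right multiplication by $I_0^{(n)}\subset I$, so it preserves Haar measure. Apply (\ref{LI}) and Proposition~\ref{expansion} to the characteristic function of $Ix\subset X^{(n)}$, divided by its volume. Proposition~\ref{average} then gives the formula.
\qed

\noindent
{\bf 3.4.} {\it Proof of Theorem~\ref{explicit} for exceptional $x$.}\quad
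Now $Ix$ need not lie in $X^{(n)}$. We fix the first $n-1$ variables and let the last one move.

The Gram matrix of $M(x)$ is $N(\gamma)y^{-1}$, and $(L^\sharp,L^\sharp)\subset N(\gamma)\cO'$. So the last block of $y$ has $s\le0$. As it has $r'=0$, it is of size $1$. The corresponding vector of $M(x)$ has $Q$-value in $u\pi^{-d}\cN$. By Theorem~\ref{cartan} for lines, we may assume that this vector spans $k'e_0$. Then $x=x_1\perp k'e_0$. By Theorem~\ref{cartan} for the space $e_0^\perp$, we may assume that $x_1$ is standard and that $D(x_1)=y_1$ is the upper left part of $y$ of size $n-1$. Put $P=y_1^{-1}$. Since $Q$ is integral on $M(x_1)$, we have $r(P)\ge d$ and $s(P)\ge d/2$.

Let $G'=U(V_{n-1})$, $K'=K\cap G'$ and $I'=I\cap G'$. The product $J=K'I$ is the stabilizer in $K$ of the first $n-1$ steps of the flag defining $I$. Put $\xi_0=k'e_0\in X_{n-1}$. We claim that $Jx\subset X^{(n-1)}$ and that its image in $Y_{n-1}\times X_{n-1}$ is $y_1[I_0^{(n-1)}]\times K'\xi_0$.

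For $g\in J$, (\ref{ge}) holds for $j<n$. So the first coordinate of $g^{-1}x$ is $(y_1+u\lambda\lambda^*)[g_0]$, with $g_0\in I_0^{(n-1)}$ and an integral vector $\lambda$. Put $\beta=P[\lambda]\in\fp^d$. Then
\begin{align*}
(y_1+u\lambda\lambda^*)^{-1}&=P-(u^{-1}+\beta)^{-1}P\lambda\lambda^*P,\\
P[1+c\lambda\lambda^*P]&=P+(\Tr c+\beta Nc)\,P\lambda\lambda^*P .
\end{align*}
By Hensel's lemma, $c\mapsto\Tr c+\beta Nc$ maps $\fP^{1-d}$ onto $\cO$. For $c\in\fP^{1-d}$ we have $c\lambda\lambda^*P\equiv0\pmod\varpi$. This proves the claim for the first coordinate. The line in $x$ orthogonal to $ge_1,\dots,ge_{n-1}$ is spanned by a vector in $\gamma e_0+M(x_1)$. This vector lies in $L^\sharp$ and has $Q$-value in $u\pi^{-d}\cN$. So the second coordinate lies in $K'\xi_0$, and the claim is proved.

Let $\mu$ be the invariant probability measure on $y_1[I_0^{(n-1)}]$. For $\xi\in X_{n-1}$, let $\mu_\xi$ and $\mu'_\xi$ be those on $K'\xi$ and $I'\xi$. By Lemma~\ref{fibre} we can define $A(\xi)=\cL(\mu\otimes\mu_\xi)$. By the claim and (\ref{LI}),
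\[
A(\xi_0)=\Psi(x;\nu).
\]

We also have $A(\xi)=\cL(\mu\otimes\mu'_\xi)$. To see this, note that $\mu\otimes\mu'_\xi$ defines, through $\cP$, a vector in the Jacquet module $(\Ind\chi_\nu)_{U_{n-1}}$ which is fixed by $I_0^{(n-1)}\times I'$. By Jacquet's lemma (\cite[Theorem 3.3.3]{C2}), it is the image of an $I$-fixed vector $\Phi$. The $K'$-average of $\Phi$ is again $I$-fixed, since $J$ is a group, and it has the same integral over $K$. Now apply (\ref{cass}) to both vectors.

Let $Z_1(\nu)$ be the mean for $\mu$ of $\prod_{i<n}\nu_i(a_i)\eta(a_i)^{n-i}|a_i|^{-\rho_i}$. Let $\omega_1$ be the spherical function on the space $X_{n-1}$ of lines, and put
\[
A'(\xi)=C\sum_{\sigma\in W}\left[H(\nu)Z_1(\nu)\,\frac{(1-q^{\rho-1}z_n)\,\omega_1(\xi;\nu_n)}{2C_1(1-q^{-\rho}z_n)}\right]_{\nu\mapsto\sigma\nu}.
\]
Let $\xi\notin K'\xi_0$ be standard. Then $\xi$ is not exceptional, so $f_1$ is nonzero and constant modulo $\cN$ on $I'\xi$. Hence Proposition~\ref{expansion} computes $A(\xi)=\cL(\mu\otimes\mu'_\xi)$. By (\ref{Etau}),
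\[
\frac{H(\sigma_n\nu)}{H(\nu)}=\eta(u)\,\frac{1-q^{-\rho}z_n^{-1}}{1-q^{-\rho}z_n}.
\]
Together with (\ref{oddone}), this gives $A(\xi)=A'(\xi)$. Thus $A-A'$ is a multiple of the characteristic function of $K'\xi_0$.

On the other hand, $A'$ is a finite sum of eigenfunctions of $\mathcal H(G',K')$. So is $A$, since each $D_w(\mu\otimes\cdot\,)$ transforms under $B\cap G'$ by an unramified character. The characteristic function of $K'\xi_0$ generates an infinite dimensional module, because the supports of its translates by double cosets cover the noncompact orbit $G'\xi_0$. Therefore $A=A'$.

Finally, the second line of (\ref{oddone}) and Proposition~\ref{average} for $y_1$ identify $A'(\xi_0)/G(\nu)$ with the right side of the theorem. Here $t_{n-1}=1$ if $n>1$, since $l_{n-1}\ge d$.
\qed

\section{Spherical Fourier transform on $\SKX$}

Define
\[
F:\SKX\longrightarrow\cR=\C[\Xi]^W,\qquad F(f)(\nu)=\int_Xf(x)\Psi(x;\nu)\,dx .
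\]
Since $-1\in W_G$, we have $KgK=Kg^{-1}K$ for all $g\in G$. So $F$ is $\hec$-linear, where $\hec$ acts on $\cR$ through (\ref{satake}).

Call $a\in\cA$ {\it deep} if $v(a_{i+1})-v(a_i)\ge d$ for $i<n$, and $v(a_n)\le-d$. For such $a$, choose $c_i\in\cO'$ with $\Tr(\gamma c_i)=N(\gamma)/a_i$, and let $x_a$ be the span of the vectors $e_i'+c_ie_i$, $i\le n$. This point is standard and $D(x_a)=\Diag(a)$. By Theorem~\ref{explicit},
\begin{equation}\label{deep}
\Psi(x_a;\nu)=C\sum_{\sigma\in W}H(\sigma\nu)\Delta_{\sigma\nu}(a).
\end{equation}

\begin{thm}\label{iso}
The transform $F:\SKX\to\cR$ is an isomorphism of $\hec$-modules. The characteristic functions of the orbits $Kx_a$ with $a$ deep generate $\SKX$.
\end{thm}

\proof
{\it Injectivity.} A {\it norm generator} of a lattice is a vector on which $v(Q)$ is least. Call $b_1,\dots,b_n\in\Lambda$ {\it minimal} if, for each $j$, the component $b_j^\circ$ of $b_j$ orthogonal to $b_1,\dots,b_{j-1}$ is a norm generator of the corresponding projection of $\Lambda$. Such a sequence is a basis, since norm generators are primitive.

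We show by induction on $n$ that the class $(Q(b_j^\circ))_j\in\cA$ of a minimal sequence determines $\Lambda$ up to isometry. The projection $\Lambda'$ of $\Lambda$ to $b_1^\perp$ is determined by induction, and
\[
\Lambda=\cO'b_1+\{b+\phi(b)b_1\mid b\in\Lambda'\}
\]
for a linear map $\phi:\Lambda'\to k'/\cO'$. By (\ref{rs}), $\phi$ has values in $\fP^{-d}/\cO'$. Moreover $N\phi(b)\equiv-Q(b)/Q(b_1)\pmod\cO$, because $b_1$ is a norm generator. By Lemma~\ref{norm}, $\phi$ is determined up to an element of norm $1$. This proves the assertion.

In the series $\omega(x;\nu)$, the coefficient of $\Delta_\nu(a)$ is the measure of $\{g\in K\mid a(gx)=a\}$. Every $D(gx)$ is the Gram matrix of $n$ vectors of $\Lambda(x)$, and every basis occurs, by Theorem~\ref{cartan}. Suppose that $a$ occurs in this series with $(v_1(a),\dots,v_n(a))$ lexicographically least. Then $a$ comes from a minimal sequence. Indeed, at the first index where minimality failed we could take a norm generator instead and complete to a minimal sequence, which would give a smaller term.

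By the preceding paragraph and Theorem~\ref{cartan}, such an $a$ determines $Kx$. Hence, in a nontrivial linear combination of the $\omega(x;\nu)$ for distinct orbits, a lexicographically least term cannot cancel.

\smallskip
{\it Surjectivity.} Let $\mathcal J\subset\cR$ be the $\cR_0$-span of the functions (\ref{deep}). We show that $\mathcal J=\cR$, which also proves the second assertion.

Take integers $\lambda_1<\dots<\lambda_n<0$. For any $a\in\cA$, the element $a\pi^{j\lambda}$ is deep for large $j$. The monomial $z^\lambda$ is a root of a monic polynomial over $\cR_0$ with constant term $\pm1$, so $z^{-\lambda}\in\cR_0[z^\lambda]$. Hence the functions $\nu(a)$ with $a$ deep span $\C[\Xi]$ over $\cR_0$, and
\[
\mathcal J=\Bigl\{\sum_{\sigma\in W}(H\varphi)(\sigma\nu)\ \Bigm|\ \varphi\in\C[\Xi]\Bigr\}.
\]
This is an ideal of $\cR$. It suffices to show that it has no common zero.

Each $W$-orbit in $\Xi$ contains a point $\nu_0$ with $|z_1|\le\dots\le|z_n|\le1$. Its stabilizer $W_0$ is the Weyl group of the root system with positive roots $\Sigma_0^+=\{\alpha\in\Sigma^+\mid\nu_0^\alpha=1\}$. None of the factors $1-q^{-1}z^\alpha$ and $1-q^{-\rho}z_i$ vanishes at $\nu_0$. So near $\nu_0$,
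\[
H=H_0\prod_{\alpha\in\Sigma_0^+}(1-z^\alpha)^{-1},
\]
with $H_0$ regular and nonzero at $\nu_0$. Choose $\varphi$ which agrees with $1/H_0$ to high order at $\nu_0$, and vanishes to high order at the other points of $W\nu_0$. Taking the limit along a generic curve, we see that the corresponding element of $\mathcal J$ has at $\nu_0$ the same value as
\[
\sum_{\sigma\in W_0}\ \prod_{\alpha\in\Sigma_0^+}(1-z^{\sigma\alpha})^{-1}.
\]
This sum is $1$ by Weyl's denominator formula.
\qed

For even $m$, the $W$-orbits of components of $\Xi$ are indexed by the number $b$ of ramified $\nu_i$. For odd $m$, the group $W$ permutes the components transitively, and the stabilizer of the unramified component is $S_n$. This gives the description of $\cR$ stated in the Introduction.

\begin{cor}
{\rm (i)} The action of $\hec$ on $\SKX$ factors through $\cR_0$. Each $\cS(K\backslash X^\pm)$ is a free $\cR_0$-module of rank $2^{n-1}$.

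{\rm (ii)} If a character of $\hec$ factors through $\cR_0$, its eigenspace in the $K$-invariant functions on $X^\pm$ has dimension exactly $2^{n-1}$. No other character occurs. For generic $z$, the $2^n$ functions $\omega(\cdot\,;\nu)$ with $\nu_i(\pi)=z_i$ form a basis of the eigenspace on $X$.
\end{cor}

\proof
The ring $\C[\Xi]$ is free of rank $2^n|W|$ over the polynomial ring $\cR_0$, and $\cR$ is a direct summand of rank $2^n$. So the summands $\cS(K\backslash X^\pm)$ are projective, and free by the Quillen--Suslin theorem. The eigenspaces are dual to the fibres of these modules. A generic fibre of $\cR$ is the ring of functions on the $2^n$ points $\nu$ above $z$, which gives the basis. Multiplication by $\eta(\det x)$ exchanges $\omega(\cdot\,;\nu)$ and $\omega(\cdot\,;(\nu_i\eta)_i)$. It therefore has trace zero, and the two ranks are equal.
\qed

\section{Plancherel formula}

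We first fix the normalization of $dx$.

\begin{lem}\label{volume}
Let $a$ be deep. Then $v(f_j(x))\ge v_j(a)$ for all $x\in Kx_a$ and all $j$. On the set $\Omega_a\subset Kx_a$ where equality holds for all $j$, one has $a(x)=a$ in $\cA$. Moreover
\[
{\rm vol}(\Omega_a)=c_0\prod_{i=1}^n|a_i|^{2\rho_i},
\]
with $c_0>0$ independent of $a$.
\end{lem}

\proof
We have $D(x)=\Diag(a)[g]$ with $g$ integral. By the Cauchy--Binet formula,
\[
f_j(x)=\sum_{|S|=j}N(g_S)\prod_{i\in S}a_i,
\]
where the $g_S$ are the minors of the first $j$ columns of $g$. For $S\ne\{1,\dots,j\}$ the product has valuation at least $v_j(a)+d$. This proves the first two assertions.

Let $x\in\Omega_a$. Then $g$ is invertible over $\cO'$, so $x$ is standard. Every minor of size $j$ of $D(x)$ is divisible by $f_j(x)$. Hence $D(x)=\Diag(a)[b]$ with $b\in GL_n(\cO')$ upper triangular. Since $Q$ is integral on $M(x)$, the vectors (\ref{chart}) lie in $L$. Conversely, by Theorem~\ref{cartan}, these last two conditions imply $x\in\Omega_a$.

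In the coordinates (\ref{chart}), $dx$ is a constant times $|\det\tau|^{-m}\,dc\prod_i du_i$, where $\tau=N(\gamma)D(x)^{-1}$. For fixed $u_i\in L$ and integral $c$, the matrix $\tau$ is uniformly distributed on the lattice of hermitian matrices with diagonal entries in $\cO$ and other entries in $\gamma\cO'$. The matrices $\tau$ that arise from $\Omega_a$ form the orbit of $\Diag(N(\gamma)/a_i)$ under the lower triangular subgroup of $GL_n(\cO')$. This orbit lies in that lattice and has volume proportional to $\prod_i|a_i|^{1-2i}$. So ${\rm vol}(\Omega_a)$ is proportional to $\prod_i|a_i|^{m+1-2i}$.
\qed

Normalize $dx$ so that $c_0=1$. Let $\Xi^1\subset\Xi$ be the compact group of unitary characters, with Haar measure $d\nu$ of total mass $1$.

\begin{thm}\label{planch}
Put
\[
d\mu(\nu)=\frac1{2^nn!\,C}\cdot\frac{d\nu}{|H(\nu)|^2}.
\]
Then, for $f,f'\in\SKX$ and $x\in X$,
\[
\int_Xf\,\overline{f'}\,dx=\int_{\Xi^1}F(f)\,\overline{F(f')}\,d\mu,\qquad
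f(x)=\int_{\Xi^1}F(f)(\nu)\,\overline{\Psi(x;\nu)}\,d\mu(\nu).
\]
In particular $F$ extends to a unitary isomorphism $L^2(K\backslash X)\to L^2(\Xi^1,d\mu)^W$.
\end{thm}

\proof
A real-valued element of $\hec$ is a symmetric operator for the left side of the first identity. It is also symmetric for the right side, because its image in $\cR_0$ is real on $\Xi^1$. By Theorem~\ref{iso} we may therefore assume that $f$ and $f'$ are the characteristic functions of $Kx_b$ and $Kx_a$, with $a,b$ deep. By symmetry we may assume $\sum_jv_j(a)\le\sum_jv_j(b)$.

The function $|H|^2$ is $W$-invariant on $\Xi^1$. So (\ref{deep}) shows that the right side is
\[
{\rm vol}(Kx_a)\int_{\Xi^1}\frac{F(f)(\nu)}{H(\nu)}\,\overline{\Delta_\nu(a)}\,d\nu .
\]
The expansion of $1/H$ as a series, in the sense of the proof of Theorem~\ref{feq}, converges absolutely on $\Xi^1$. Hence the integral picks out one coefficient of the series
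\[
F(f)/H=Z(f;\nu)/c(\nu).
\]
By (\ref{b1}), $1/c(\nu)$ is $1$ plus terms on which $\sum_jv_j$ is positive. By Lemma~\ref{volume}, the series is therefore ${\rm vol}(\Omega_b)\Delta_\nu(b)$ plus terms on which $\sum_jv_j$ exceeds $\sum_jv_j(b)$. The integral is $0$ if $a\ne b$, and ${\rm vol}(\Omega_a)\prod_i|a_i|^{-2\rho_i}=1$ if $a=b$. This proves the first identity.

The second is the case where $f'$ is the characteristic function of $Kx$. The last assertion follows since $\cR$ is dense in $L^2(\Xi^1,d\mu)^W$.
\qed

\begin{thebibliography}{HK2}

\bibitem[Be]{Be} C.~N.~Beli, Integral spinor norm groups over dyadic local fields, {\it J. Number Theory} {\bf 102} (2003), 125--182.

\bibitem[C1]{C1} W.~Casselman, The unramified principal series of $p$-adic groups I. The spherical function, {\it Compositio Math.} {\bf 40} (1980), 387--406.

\bibitem[C2]{C2} W.~Casselman, {\it Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.

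\bibitem[CZ]{CZ} M.~Corato-Zanarella, Spherical functions on symmetric spaces of Friedberg--Jacquet type, arXiv:2311.00148.

\bibitem[H1]{H1} Y.~Hironaka, Spherical functions on $U(2n)/(U(n)\times U(n))$ and hermitian Siegel series, arXiv:0904.4304.

\bibitem[H2]{H2} Y.~Hironaka, Spherical functions on $p$-adic homogeneous spaces, arXiv:0904.0102.

\bibitem[H3]{H3} Y.~Hironaka, Harmonic analysis on the space of $p$-adic unitary hermitian matrices, including dyadic case, arXiv:1602.06127.

\bibitem[HK1]{HK1} Y.~Hironaka and Y.~Komori, Spherical functions on the space of $p$-adic unitary hermitian matrices, arXiv:1207.6189.

\bibitem[HK2]{HK2} Y.~Hironaka and Y.~Komori, Spherical functions on the space of $p$-adic unitary hermitian matrices II, the case of odd size, arXiv:1403.3748.

\bibitem[Ja]{Ja} R.~Jacobowitz, Hermitian forms over local fields, {\it Amer. J. Math.} {\bf 84} (1962), 441--465.

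\bibitem[Of]{Of} O.~Offen, Stable relative Bessel distributions on $GL(n)$ over a quadratic extension, {\it Amer. J. Math.} {\bf 129} (2007), 1183--1226.

\bibitem[Oz]{Oz} D.~Ozeri, Spherical functions on 2-adic ramified hermitian spaces, arXiv:1210.1083.

\bibitem[Sa]{Sa} Y.~Sakellaridis, Spherical functions on spherical varieties, {\it Amer. J. Math.} {\bf 135} (2013), 1291--1381.

\bibitem[Se]{Se} J.-P.~Serre, {\it Local Fields}, Graduate Texts in Math. {\bf 67}, Springer, 1979.

\bibitem[Ti]{Ti} J.~Tits, Reductive groups over local fields, {\it Proc. Sympos. Pure Math.} {\bf 33}, Part 1 (1979), 29--69.

\bibitem[We]{We} A.~Weil, Sur certains groupes d'op\'erateurs unitaires, {\it Acta Math.} {\bf 111} (1964), 143--211.

\end{thebibliography}

\end{document}
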